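# Sharp embedded trace theorems for infinite metric trees, below and above smoothness 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franceschi, Naderi and Pankrashkin identified the trace space of $H^1$ on an infinite metric tree with $H^{s}(\Omega)$, provided that $s<1/2$ and $\Omega$ has a regular, strongly balanced multiscale decomposition. We replace their regularity hypothesis by a necessary and sufficient condition. We construct suitable decompositions on every compact connected Ahlfors regular space. On Lipschitz domains and compact manifolds we also pass the threshold $1/2$: for $1/2<s<1$, the space $H^s$ is the trace of the closed subspace of functions that agree at ends glued to the same point. The same holds at $s=1/2$ for suitable decompositions with fractal interfaces, but not for regular ones. All results are proved for $W^{1,q}$, $1<q<\infty$.

## 1. Introduction

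### 1.1 Setting

Constants in $\lesssim$ and $\asymp$ do not depend on generations, vertices or functions.

**The tree.** Fix an integer $p\ge2$ and numbers $0<\ell<1$, $\alpha>0$, $1<q<\infty$. The root of $\mathcal T$ has one child $v_0$, and every other vertex has $p$ children. Let $V_n$ be the set of the $p^n$ vertices of generation $n$, with $V_0=\{v_0\}$. Each vertex counts as its own descendant. A *ray* is a sequence $\xi=(\xi_n)$ with $\xi_n\in V_n$ and $\xi_{n+1}$ a child of $\xi_n$.

As in [FNP], the edge $e_v$ joining $v\in V_n$ to its parent $v^-$ has length $\asymp\ell^n$ and carries a weight $\asymp\alpha^n$. The space $W^{1,q}(\mathcal T)$ consists of the continuous, edgewise absolutely continuous $f$ with $f,f'$ in the weighted $L^q$. Its norm is written $\|f\|$. The subspace $W^{1,q}_0(\mathcal T)$ is the closure of the functions supported on finitely many edges. We assume
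$$\ell^{q-1}<\alpha p<1/\ell .$$
For $q=2$ this is the condition for $H^1\ne H^1_0$ in [FNP].

**The boundary.** Let $(X,\rho)$ be a compact metric space with a Borel probability measure $\mu$ that is *Ahlfors $d$-regular* for some real $d>0$, meaning $\mu(B(x,r))\asymp\min(1,r^d)$. For $t>0$, the space $W^{t,q}(X)$ has norm $(\|g\|_q^q+[g]_t^q)^{1/q}$, where
$$[g]_t^q=\iint\frac{|g(x)-g(y)|^q}{\rho(x,y)^{d+tq}}\,d\mu(x)\,d\mu(y).$$

The main example is $X=\overline\Omega$, where $\Omega$ is a relatively compact open subset of a $d$-dimensional Riemannian manifold and $\mu$ is the normalized volume on $\Omega$. Ahlfors regularity is then the measure density condition
$$|\Omega\cap B(x,r)|\gtrsim r^d\qquad(x\in\overline\Omega,\ 0<r\le1).\tag{1.1}$$
Under (1.1) and for $0<t<1$, $W^{t,2}(X)$ is the usual restriction space $H^t(\Omega)$. Indeed, by [JW, Ch. V], $W^{t,q}(F)$ is the trace of $B^{t+(m-d)/q}_{q,q}(\mathbb R^m)$ for every compact $d$-regular $F\subset\mathbb R^m$. Apply this to $\overline\Omega$ and to a smooth compact neighbourhood of it, embedded in some $\mathbb R^m$.

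**Decompositions.** Put
$$r_n=p^{-n/d},\qquad s=\frac dq\log_p(\alpha p\,\ell^{1-q})>0,\qquad\theta=sq .$$
For $q=2$, the number $s$ is the exponent $\sigma d$ of [FNP].

A *decomposition* is a family of Borel sets $\Omega_v$, called cells, such that $\Omega_{v_0}=X$ and the cells of the children of $v$ are disjoint subsets of $\Omega_v$ exhausting it up to a null set. It is *admissible* if
$$\mu(\Omega_v)\asymp p^{-n},\qquad\operatorname{diam}\Omega_v\lesssim r_n\qquad(v\in V_n),\tag{1.2}$$
and *strongly balanced* if $\mu(\Omega_v)=p^{-n}$. The embedded trace is
$$\gamma f=\lim_{n\to\infty}f_n,\qquad f_n=\sum_{v\in V_n}f(v)\mathbf 1_{\Omega_v}.$$
For admissible decompositions the limit exists in $L^q(X)$, and $\ker\gamma=W_0^{1,q}(\mathcal T)$ (Proposition 1).

### 1.2 Previous results

The main theorem of [FNP] builds on [MSV] and is applied to transmission problems in [KNP]. It concerns $q=2$ and $X=\overline\Omega$. It assumes (1.2) and, in local charts, strong balance and the regularity condition
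$$|\Omega_v\setminus(\Omega_v+h)|\lesssim|h|\,r_n^{d-1}.\tag{1.3}$$
It states that $\gamma:H^1(\mathcal T)\to H^t(\Omega)$ is bounded for $t\le s$, $t<1/2$, and is onto $H^s(\Omega)$ if $s<1/2$. Such decompositions are constructed there for piecewise smooth star-shaped sets, certain unions of equal-volume pieces, and compact manifolds.

The closest results elsewhere are the following.

- Traces on the abstract Cantor boundary of a regular tree are known for all $q$ [BBGS, KW, KNW].
- Smania [Sm] shows that Besov spaces built from Christ's cubes [Ch] coincide with the classical ones when the smoothness is below a threshold given by the small-boundary exponent of the cubes. This is a sufficient condition. Christ's cubes have neither equal measures nor a prescribed number of children.
- Gigante and Leopardi [GL] partition connected Ahlfors regular spaces into $N$ sets of equal measure and diameter $\lesssim N^{-1/d}$. Their theorem concerns one scale and gives no nesting or boundary estimates.
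- For dyadic intervals in $\mathbb R$ and $1/q<s<1$, Garrigós, Seeger and Ullrich [GSU] prove that the classical Besov space is a proper closed subspace of its dyadic counterpart. They do not treat higher dimensions.

### 1.3 New results

Let $K_v$ be the support of $\mu|_{\Omega_v}$. Distinct $u,v\in V_n$ are *neighbours*, written $u\sim v$, if $\operatorname{dist}(K_u,K_v)<r_n$. For $v\in V_n$ and $m\ge n$, let $\mathcal B_m(v)$ be the set of descendants of $v$ in $V_m$ having a neighbour that does not descend from $v$. The decomposition is *$\eta$-thin* if
$$\#\mathcal B_m(v)\lesssim(r_n/r_m)^{d-\eta}.$$

**Theorem A (exact criterion).** For an admissible decomposition, the following are equivalent.

1. $\gamma(W^{1,q}(\mathcal T))=W^{s,q}(X)$.
2. $[\mathbf 1_{\Omega_v}]_s^q\lesssim r_n^{d-sq}$ for all $n$ and all $v\in V_n$.
3. The decomposition is $\eta$-thin for some $\eta>sq$.

Moreover, if the decomposition is $\eta$-thin, $0<t\le s$ and $tq<\eta$, then $\gamma$ is bounded into $W^{t,q}(X)$ and $f_n\to\gamma f$ in that space.

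Condition (1.3) implies $1$-thinness (Remark 2). So Theorem A contains the trace assertions of [FNP], and it does not need strong balance.

**Theorem B (existence).** If $X$ is connected, then for every $p\ge2$ and $0<\eta<1$ it has a strongly balanced, admissible, $\eta$-thin decomposition. Hence, whenever $sq<1$, there is a strongly balanced decomposition with $\gamma(W^{1,q}(\mathcal T))=W^{s,q}(X)$.

**Corollary.** Let $q=2$ and $s<1/2$, and let $\Omega$ be a connected, relatively compact open set in a Riemannian manifold. A decomposition satisfying (1.2) and $\gamma(H^1(\mathcal T))=H^s(\Omega)$ exists if and only if (1.1) holds.

Sufficiency is Theorem B. Conversely, (1.2) implies (1.1), because each point of $\overline\Omega$ lies in the closure of a cell of every generation. The corollary covers all bounded Lipschitz and John domains. Theorem B also covers fractals such as the Koch curve and the Sierpiński carpet.

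To go above $sq=1$, note that $K_v$ is the union of the sets $K_w$ over the children $w$ of $v$. Hence each ray has an *endpoint*, the single point of $\bigcap_nK_{\xi_n}$, and $K_v$ is the set of endpoints of rays through $v$.

For $0<\kappa\le d$, call $f\in W^{1,q}(\mathcal T)$ *$\kappa$-matched* if, for $\mathcal H^{d-\kappa}$-almost every $x\in X$, the sequence $f(\xi_n)$ has the same finite limit along all rays ending at $x$. Here $\mathcal H^\beta$ is Hausdorff measure.

Call $X$ a *Lipschitz manifold* if each point has a neighbourhood that is bi-Lipschitz to a convex subset of $\mathbb R^d$ with nonempty interior. Compact Riemannian manifolds and closures of bounded Lipschitz domains are examples.

**Theorem C (at and above the threshold).** Let $X$ be a connected Lipschitz manifold.

**(a)** Let $1/q<s<1$. For *every* admissible decomposition,
$$\gamma f\in W^{s,q}(X)\iff f\text{ is $1$-matched}.$$
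The $1$-matched functions form a closed subspace of $W^{1,q}(\mathcal T)$. The operator $\gamma$ maps it boundedly onto $W^{s,q}(X)$, with kernel $W^{1,q}_0(\mathcal T)$ and a bounded linear right inverse.

**(b)** For every $0<\kappa<1$ there is a strongly balanced admissible decomposition for which the conclusions of (a) hold, with $\kappa$-matched functions, whenever $\kappa/q<s<1$. This includes $H^{1/2}(X)$.

**(c)** These results are sharp in the following ways.

- If $sq\ge1$, then for every admissible decomposition some trace lies outside $W^{s,q}(X)$.
- If $sq=1$ and the admissible decomposition is $1$-thin, then $\gamma^{-1}(W^{s,q}(X))$ is not closed.
- If $s\ge1$, then for every admissible decomposition, a trace belonging to some $W^{t,q}(X)$ with $t>1/q$ is constant.

Proposition 1 is essentially known, and the implication 3⇒1 of Theorem A is the standard approximation argument used in [MSV, FNP, Sm]. We include their proofs for completeness. The new parts are the other implications of Theorem A, and Theorems B and C.

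## 2. Preliminaries

In Sections 2–4 the decomposition is admissible. After removing null sets we may assume $\Omega_v\subset K_v$. By volume comparison, for fixed $\Lambda$ a ball of radius $\Lambda r_n$ meets boundedly many $K_v$ with $v\in V_n$. In particular, each vertex has boundedly many neighbours.

Define seminorms $\omega_n$ by
$$\omega_n(g)^q=r_n^{-d}\iint_{\rho(x,y)<r_n}|g(x)-g(y)|^q\,d\mu\,d\mu .$$
Then $\omega_n(g)\lesssim\|g\|_q$. Summing geometric series under the integral gives, for fixed $t,\Lambda>0$,
$$\sum_nr_n^{-d-tq}\iint_{\rho\le\Lambda r_n}|g(x)-g(y)|^q\lesssim[g]_t^q\lesssim\|g\|_q^q+\sum_nr_n^{-tq}\omega_n(g)^q.\tag{2.1}$$

Let $\mathbb E_n$ denote averaging over the cells of generation $n$. Let $\mathcal A$ be the space of $g\in L^q(X)$ with
$$\|g\|_{\mathcal A}^q=\|g\|_q^q+\sum_nr_n^{-\theta}\|g-\mathbb E_ng\|_q^q<\infty .$$
It is isometric to a closed subspace of $\ell^q(L^q)$, so it is reflexive.

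**Proposition 1.** The operator $\gamma:W^{1,q}(\mathcal T)\to\mathcal A$ is bounded, has a bounded linear right inverse $E$, and has kernel $W_0^{1,q}(\mathcal T)$. Moreover, $W^{s,q}(X)\subset\mathcal A$ continuously.

*Proof.* Put $\nabla f(v)=f(v)-f(v^-)$ for $v\ne v_0$, and $\nabla f(v_0)=f(v_0)$. Put $\Delta_n=f_n-f_{n-1}$, with $f_{-1}=0$. The definition of $s$ says that $r_n^{d-\theta}=\alpha^n\ell^{n(1-q)}$. Hölder's inequality on each edge, and the Sobolev inequality on the first edge, therefore give
$$\mathcal E(f):=\sum_nr_n^{d-\theta}\sum_{v\in V_n}|\nabla f(v)|^q\asymp\sum_nr_n^{-\theta}\|\Delta_n\|_q^q\lesssim\|f\|^q.\tag{2.2}$$
So $\gamma f=\sum_n\Delta_n$ converges in $L^q$, and
$$r_n^{-s}\|\gamma f-f_n\|_q\le\sum_{m>n}(r_m/r_n)^s\,r_m^{-s}\|\Delta_m\|_q .$$
Young's inequality for sequences yields
$$\|\gamma f\|_q^q+\sum_nr_n^{-\theta}\|\gamma f-f_n\|_q^q\lesssim\mathcal E(f).\tag{2.3}$$
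Since $\|\gamma f-\mathbb E_n\gamma f\|_q\le2\|\gamma f-f_n\|_q$, the operator $\gamma$ is bounded into $\mathcal A$.

For $g\in\mathcal A$, let $Eg(v)$ be the mean of $g$ over $\Omega_v$. Extend it as a constant on the first edge and affinely on the others. Then $(Eg)_n=\mathbb E_ng\to g$, and
$$\|Eg\|^q\lesssim\sum_{n\ge1}r_n^{-\theta}\|\mathbb E_ng-\mathbb E_{n-1}g\|_q^q+\sum_n(\alpha p\ell)^n\|g\|_q^q\lesssim\|g\|_{\mathcal A}^q .$$

By continuity, $\gamma$ vanishes on $W_0^{1,q}(\mathcal T)$. Conversely, let $\gamma f=0$. Let $f^{(n)}$ be the continuous function that equals $f$ up to generation $n$, is affine on the edges of generation $n+1$, and vanishes beyond them. On the edges of generation $n+1$, the $q$-th power of its norm is $\lesssim r_n^{-\theta}\|f_n\|_q^q$. This tends to $0$ by (2.3), so $f^{(n)}\to f$.

Finally, Jensen's inequality gives $\|g-\mathbb E_ng\|_q^q\lesssim r_n^{-d}\iint_{\rho\le\Lambda r_n}|g(x)-g(y)|^q$ for a suitable $\Lambda$. The last assertion follows from (2.1). ∎

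## 3. Proof of Theorem A

Let $v\in V_n$. Each $w\in\mathcal B_m(v)$ has a neighbour $w'$ whose cell lies outside $\Omega_v$. The products $\Omega_w\times\Omega_{w'}$ are disjoint for different $w$. Hence, for a fixed $\Lambda$,
$$r_m^{2d}\,\#\mathcal B_m(v)\lesssim(\mu\otimes\mu)\{(x,y)\in\Omega_v\times(X\setminus\Omega_v):\rho(x,y)\le\Lambda r_m\}.\tag{3.1}$$
By (2.1),
$$\sum_{m\ge n}r_m^{d-\theta}\,\#\mathcal B_m(v)\lesssim[\mathbf 1_{\Omega_v}]_s^q.\tag{3.2}$$
The ancestors of two neighbours in a given generation are equal or are neighbours. Therefore
$$\mathcal B_k(v)\subset\bigcup_{u\in\mathcal B_m(v)}\mathcal B_k(u)\qquad(n\le m\le k).\tag{3.3}$$

**1⇒2.** By the closed graph theorem, $\gamma$ is bounded into $W^{s,q}(X)$. Let $f$ equal $1$ on the subtree starting at $v$, be affine on $e_v$, and vanish elsewhere. Then $\gamma f=\mathbf 1_{\Omega_v}$ and
$$\|f\|^q\lesssim\alpha^n\ell^{n(1-q)}+\sum_{m\ge n}p^{m-n}(\alpha\ell)^m\lesssim r_n^{d-\theta}.$$

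**2⇒3.** This is a self-improvement property, analogous to that of Aikawa's condition (cf. [LT]). Fix $v\in V_n$ and put
$$b_m=r_m^{d-\theta}\,\#\mathcal B_m(v),\qquad S_m=\sum_{k\ge m}b_k\qquad(m\ge n).$$
Use (3.3), and then apply (3.2) and condition 2 to each $u\in\mathcal B_m(v)$. This gives $S_m\le Cb_m<\infty$, with $C>1$ independent of $v$ and $m$. Hence $S_{m+1}=S_m-b_m\le(1-1/C)S_m$, and
$$b_m\le S_m\le C(1-1/C)^{m-n}r_n^{d-\theta}.$$
Define $\varepsilon>0$ by $p^{-\varepsilon/d}=1-1/C$. The last inequality says that the decomposition is $(\theta+\varepsilon)$-thin.

**The last assertion, and 3⇒1.** Let $m\ge n$. Up to null sets, if $x\in\Omega_v$, $v\in V_n$, $\rho(x,y)<r_m$ and $\Delta_n(x)\ne\Delta_n(y)$, then $x\in\Omega_w$ for some $w\in\mathcal B_m(v)$. By symmetry in $x$ and $y$,
$$\omega_m(\Delta_n)^q\lesssim\sum_{v\in V_n}|\nabla f(v)|^q\,r_m^d\,\#\mathcal B_m(v)\lesssim(r_m/r_n)^\eta\|\Delta_n\|_q^q .$$
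For $m<n$ we use $\omega_m(\Delta_n)\lesssim\|\Delta_n\|_q$. Thus, for $N\ge-1$,
$$r_m^{-t}\omega_m(\gamma f-f_N)\lesssim\sum_{n>N}\min\{(r_m/r_n)^{\eta/q-t},(r_n/r_m)^t\}\;r_n^{-t}\|\Delta_n\|_q .$$
The kernel decays geometrically in $|m-n|$. Young's inequality and (2.1) give
$$\|\gamma f-f_N\|_{W^{t,q}}^q\lesssim\sum_{n>N}r_n^{-tq}\|\Delta_n\|_q^q .$$
For $t\le s$, boundedness and convergence now follow from (2.2). Under condition 3 we may take $t=s$, and surjectivity follows from Proposition 1. ∎

**Remark 2.** Under (1.3), the right side of (3.1) is at most a constant times
$$\int_{|h|\le\Lambda r_m}|\Omega_v\setminus(\Omega_v+h)|\,dh\lesssim r_m^{d+1}r_n^{d-1}.$$
So the decomposition is $1$-thin. On a manifold, this computation applies in charts for all large $n$. The finitely many earlier cells are finite unions of later ones.

## 4. Matching conditions

Let $\mathcal H^\beta_\infty(S)$ be the infimum of $\sum R_i^\beta$ over finite or countable covers of $S$ by balls of radii $R_i>0$. It has the same null sets as $\mathcal H^\beta$.

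Call the decomposition *$\kappa$-thick* if there is $c>0$ with the following property. For all large $n$, any two neighbours in $V_n$ are joined by a chain in $V_n$ of bounded length, each step $\{a,b\}$ of which satisfies $a\ne b$ and
$$\mathcal H_\infty^{d-\kappa}(K_a\cap K_b)\ge c\,r_n^{d-\kappa}.\tag{4.1}$$

**Proposition 3.** Let $0<\kappa\le d$, $\kappa<\theta$ and $f\in W^{1,q}(\mathcal T)$.

1. If $\gamma f\in W^{t,q}(X)$ for some $t$ with $\kappa/q<t\le s$, then $f$ is $\kappa$-matched.
2. If the decomposition is $\kappa$-thick and $f$ is $\kappa$-matched, then $\|\gamma f\|_{W^{s,q}}\lesssim\|f\|$.

*Proof.* Put $g=\gamma f$. As in the theory of hyperbolic fillings [BP], we use the horizontal differences
$$H_n=\sum_{u,v\in V_n,\ u\sim v}|f(u)-f(v)|^q .$$

(1) For $x\in\Omega_u$ and $y\in\Omega_v$,
$$|f(u)-f(v)|\le|f_n(x)-g(x)|+|g(x)-g(y)|+|g(y)-f_n(y)|.$$
Taking $q$-th powers, averaging and summing over neighbours gives
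$$r_n^dH_n\lesssim\|g-f_n\|_q^q+r_n^{-d}\iint_{\rho\le\Lambda r_n}|g(x)-g(y)|^q .$$
Set $h(v)=|\nabla f(v)|+\sum_{u\sim v}|f(u)-f(v)|$. By (2.1)–(2.3),
$$\sum_nr_n^{d-tq}\sum_{v\in V_n}h(v)^q<\infty .$$
Call $v\in V_n$ *bad* if $h(v)>r_n^{t-\kappa/q}$. The sum of $r_n^{d-\kappa}$ over all bad vertices is then finite. So $\mathcal H^{d-\kappa}$-almost every $x$ lies in $K_v$ for only finitely many bad $v$.

Along a ray ending at such an $x$, the increments of $f$ decay geometrically, so the limit exists. The $n$-th vertices of two rays ending at $x$ are equal or are neighbours, so the limits agree.

(2) Let $a,b\in V_n$ satisfy (4.1), and suppose $\lambda=|f(a)-f(b)|>0$. Almost every $x\in K_a\cap K_b$ is the endpoint of a ray through $a$ and of a ray through $b$ along which $f$ has the same limit. Along one of these rays,
$$\sum_{m>n}|\nabla f(\xi_m)|\ge\lambda/2 .$$
Put $\varepsilon=(\theta-\kappa)/(2q)$, and choose $c_\varepsilon$ with $c_\varepsilon\sum_{j\ge1}p^{-j\varepsilon/d}=1/2$. Then $x\in K_w$ for some $m>n$ and some descendant $w\in V_m$ of $a$ or $b$ such that
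$$|\nabla f(w)|\ge c_\varepsilon\lambda\,(r_m/r_n)^\varepsilon .$$
These sets $K_w$ cover $K_a\cap K_b$ up to an $\mathcal H^{d-\kappa}$-null set. By (4.1),
$$r_n^{d-\kappa}\lesssim\lambda^{-q}\sum_{m>n}r_m^{d-\kappa}(r_n/r_m)^{\varepsilon q}\sum_w|\nabla f(w)|^q,$$
where $w$ runs over the descendants of $a$ and $b$ in $V_m$. Equivalently,
$$r_n^{d-\theta}|f(a)-f(b)|^q\lesssim\sum_{m>n}(r_m/r_n)^{(\theta-\kappa)/2}\,r_m^{d-\theta}\sum_w|\nabla f(w)|^q.\tag{4.2}$$

The chains have bounded length and lie in the neighbour graph, which has bounded degree. So each step is used in boundedly many chains, and each vertex belongs to boundedly many steps. Summing (4.2) over the steps and then over $n$ gives
$$\sum_nr_n^{d-\theta}H_n\lesssim\mathcal E(f).$$
The finitely many small $n$ are included, since for each of them $H_n\lesssim\mathcal E(f)$ trivially.

Finally, $\omega_n(g)^q\lesssim\|g-f_n\|_q^q+r_n^dH_n$. The claim follows from (2.1)–(2.3). ∎

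On a Lipschitz manifold we use the following consequence of compactness and the Lebesgue number lemma.

**(L)** Every set of sufficiently small diameter $R$ lies in a set $G$ of diameter $\lesssim R$ that is bi-Lipschitz, with uniform constants, to a convex subset of $\mathbb R^d$.

One takes for $G$ the convex hull in one of finitely many charts.

**Lemma 4.** Every admissible decomposition of a Lipschitz manifold is $1$-thick.

*Proof.* Let $u\sim v$ in $V_n$, with $n$ large. Choose $G\supset K_u\cup K_v$ as in (L), and identify it with a convex set. The set $I=\{a\in V_n:K_a\cap G\neq\emptyset\}$ has bounded cardinality.

Since $\mu\lesssim\mathcal H^d_\infty$, the sets $K_u$ and $K_v$ have Lebesgue measure $\gtrsim r_n^d$. We have
$$\int|K_u\cap(K_v-h)|\,dh=|K_u|\,|K_v|,$$
and the integrand vanishes unless $|h|\lesssim r_n$. So for some $h\ne0$ the set $S=K_u\cap(K_v-h)$ has measure $\gtrsim r_n^d$. If $\Pi$ is the orthogonal projection onto $h^\perp$, Fubini's theorem gives $\mathcal H^{d-1}_\infty(\Pi S)\gtrsim r_n^{d-1}$.

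Consider any partition $I=I_1\sqcup I_2$ with $u\in I_1$ and $v\in I_2$. For $x\in S$, the segment $[x,x+h]\subset G$ is connected, so it meets $K_a\cap K_b$ for some $a\in I_1$, $b\in I_2$. Thus the boundedly many sets $\Pi(K_a\cap K_b\cap G)$ cover $\Pi S$. One of these pairs therefore satisfies (4.1), with $\kappa=1$ and a uniform $c$.

So no cut separates $u$ from $v$ in the graph on $I$ whose edges are the pairs satisfying (4.1). Hence $u$ and $v$ are joined in this graph by a path of length at most $\#I$. ∎

**Proof of Theorem C(a).** The equivalence and the boundedness follow from Proposition 3 and Lemma 4. Suppose that a sequence of matched functions converges to $f$ in $W^{1,q}(\mathcal T)$. Their traces are Cauchy in $W^{s,q}(X)$, so $\gamma f\in W^{s,q}(X)$ and $f$ is matched. The kernel and the right inverse are given by Proposition 1. ∎

**Proof of Theorem C(c).** Since $X$ is connected, every $V_n$ with $n\ge1$ contains neighbours. By Lemma 4 we can fix $n$ and distinct $a,b\in V_n$ with $\mathcal H_\infty^{d-1}(K_a\cap K_b)>0$. The sets $K_w$, $w\in\mathcal B_m(a)$, cover $K_a\cap K_b$, so
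$$\inf_{m\ge n}r_m^{d-1}\,\#\mathcal B_m(a)>0 .$$
If $\theta\ge1$, then (3.2) shows that $\mathbf 1_{\Omega_a}\in\mathcal A\setminus W^{s,q}(X)$. This is the first claim.

Next let $\theta=1$, and let the decomposition be $1$-thin. Put
$$K'=\bigcup_{u\in V_n\setminus\{a\}}K_u,\qquad\varphi_m=\min\{1,\operatorname{dist}(\cdot,K')/r_m\},\qquad\psi_m=\mathbf 1_{\Omega_a}-\varphi_m .$$
The functions $\varphi_m$ are Lipschitz, so they belong to $W^{s,q}(X)$. The function $\psi_m$ vanishes almost everywhere outside the cells of $\mathcal B_m(a)$, whose total measure is $\lesssim r_m$. On each such cell it is bounded by $1$ and is $r_m^{-1}$-Lipschitz. Hence $\psi_m\to0$ in $L^q$, and
$$\|\psi_m\|_{\mathcal A}^q\lesssim\sum_{j\le m}\frac{r_m}{r_j}+\sum_{j>m}\frac{r_m}{r_j}\Big(\frac{r_j}{r_m}\Big)^q\lesssim1 .$$
By reflexivity, $\varphi_m\to\mathbf 1_{\Omega_a}$ weakly in $\mathcal A$. So the subspace $W^{s,q}(X)$ is not closed in $\mathcal A$. It is the preimage of $\gamma^{-1}(W^{s,q}(X))$ under the continuous map $E$, which proves the second claim.

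Finally, let $s\ge1$ and $\gamma f\in W^{t,q}(X)$ with $t>1/q$. We may assume $t\le s$. By Proposition 3(1), $f$ is $1$-matched. By Proposition 3(2) and Lemma 4, $[\gamma f]_s<\infty$, and so $[\gamma f]_1<\infty$. Brezis [Br] proved that a function $g$ on a connected open subset of $\mathbb R^d$ with $\iint|g(x)-g(y)|^q|x-y|^{-d-q}<\infty$ is constant. Apply this in charts, where $\mu$ is comparable to Lebesgue measure, and use the connectedness of $X$. ∎

## 5. Construction of decompositions

In this section $X$ is connected. Its Hausdorff dimension $d$ is therefore at least $1$. Unless stated otherwise, constants depend only on $(X,\rho,\mu)$.

We first build an equal-measure partition at each scale separately. We then link the scales by Hall's marriage theorem and pass to limit cells, in the manner of [Ch]. A large ratio between scales gives boundary exponents close to $1$, as it does for the random cubes of [HT].

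### 5.1 One scale

Let $\partial_\tau F$ be the set of $x$ such that the open ball $B(x,\tau)$ meets both $F$ and $X\setminus F$. If $F$ is a Boolean combination of $F_1,\dots,F_k$, then $\partial_\tau F\subset\bigcup_i\partial_\tau F_i$.

We have $\partial_\tau B(x,R')\subset\{y:|\rho(x,y)-R'|<\tau\}$. Averaging over $R'$ shows that, for $R\ge\tau$, there is $R'\in[R,2R]$ with
$$\mu(\partial_\tau B(x,R'))\lesssim\tau R^{d-1}.$$
We call such a ball *good*.

**Lemma 5.** Let $0<\tau\le R$, let $Y$ be a Borel set of diameter at most $R$, and let $0\le a\le\mu(Y)$. There is a Borel set $F$, lying within distance $R$ of $Y$, with
$$\mu(F\cap Y)=a,\qquad\mu(\partial_\tau F)\lesssim\tau R^{d-1}(1+\log(R/\tau)).$$

*Proof.* If $R<8\tau$, take any $F\subset Y$ of measure $a$. This is possible because $\mu$ has no atoms, and $\mu(\partial_\tau F)\lesssim\tau^d$.

Otherwise, we may assume $Y\neq\emptyset$. Cover $Y$ by boundedly many good balls $B_1,B_2,\dots$ centred in $Y$, with radii in $[R/8,R/4]$. Let $i$ be the first index with $\mu(Y\cap(B_1\cup\dots\cup B_i))\ge a$, and put $U=\bigcup_{j<i}B_j$. Apply the construction recursively to $(Y\cap B_i)\setminus U$, with diameter bound $R/2$ and target measure $a-\mu(Y\cap U)$. This produces a set $F'$. Put $F=U\cup(B_i\cap F')$.

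There are at most $1+\log_2(R/\tau)$ stages. Since $d\ge1$, each contributes $\lesssim\tau R^{d-1}$ to $\mu(\partial_\tau F)$. ∎

The next lemma adds a boundary estimate to the spanning-tree argument of [GL].

**Lemma 6.** There is a constant $C_0$ with the following property. Let $N\ge1$ be an integer, $r=N^{-1/d}$ and $0<\varepsilon\le1/2$. Then $X$ has a Borel partition into $N$ pieces of measure $1/N$ and diameter at most $C_0r$ such that each piece $P$ satisfies
$$\mu(Z\cap P)\le C_0\,\varepsilon\log(1/\varepsilon)/N .$$
Here $Z$ is the set of $x$ for which $B(x,\varepsilon r)$ meets at least two pieces.

*Proof.* Put $\tau=\varepsilon r$ and $R=C_1r$, where the constant $C_1\ge4$ is so large that all balls of radius $R/4$ have measure at least $1/N$. Take a maximal $R$-separated set $\{x_i\}$. Choose good balls $B_i'$ and $B_i$ centred at $x_i$, with radii in $[R/4,R/2]$ and $[R,2R]$ respectively. The $B_i'$ are disjoint and the $B_i$ cover $X$. So the sets
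$$U_i=B_i'\cup\Big(B_i\setminus\Big(\bigcup_{j<i}B_j\cup\bigcup_jB_j'\Big)\Big)$$
partition $X$, and $\mu(U_i)\ge1/N$.

Join $i$ and $j$ when $\rho(x_i,x_j)<2R$. This graph is connected because $X$ is. Choose a rooted spanning tree and process it from the leaves towards the root.

At the node $i$, let $W_i$ be the union of $U_i$ and the sets $S_j\subset U_j$ received from its children. Use Lemma 5 to cut out $S_i\subset U_i$ such that $\mu(S_i)<1/N$ and $\mu(W_i\setminus S_i)$ is a positive multiple of $1/N$. Pass $S_i$ to the parent of $i$. At the root take $S_i=\emptyset$; this works because $\mu(X)=1$.

Each $W_i\setminus S_i$ has diameter at most $8R$ and measure $\lesssim1/N$. Boundedly many further applications of Lemma 5 split it into pieces of measure $1/N$.

All pieces are Boolean combinations of the balls $B_i,B_i'$ and the sets supplied by Lemma 5. Each node $i$ uses boundedly many of these sets $F$. They lie within distance $\lesssim r$ of $x_i$ and satisfy $\mu(\partial_\tau F)\lesssim\varepsilon\log(1/\varepsilon)r^d$. The sets $\partial_\tau F$ cover $Z$, and each piece meets boundedly many of them. ∎

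### 5.2 Linking the scales

Let $M=p^L$ with $L$ large, and put $\delta=M^{-1/d}$, so that $r_{kL}=\delta^k$. Put $D=12C_0+1$, and assume $D\delta\le1/2$. Let $\mathcal P_k$ and $Z_k$ be the partition and the set given by Lemma 6 for $N=M^k$ and $\varepsilon=D\delta$.

Any $j$ pieces of $\mathcal P_{k+1}$ have total measure $jM^{-k-1}$, so they meet at least $j/M$ pieces of $\mathcal P_k$. Apply Hall's theorem with $M$ copies of each piece of $\mathcal P_k$. It gives an exactly $M$-to-one map $\mathcal P_{k+1}\to\mathcal P_k$ sending each piece to a piece that it meets. We call the image of a piece its *Hall parent*.

More generally, a *parent rule* is a sequence of exactly $M$-to-one maps $\mathcal P_{k+1}\to\mathcal P_k$ such that each piece of $\mathcal P_{k+1}$ is at distance at most $C_0\delta^k$ from its parent. A piece is *moved* if its parent differs from its Hall parent.

A parent rule lets us label $\mathcal P_k=\{P_v:v\in V_{kL}\}$ compatibly with ancestry in $\mathcal T$. Along a ray $\xi$, any points $x_k\in P_{\xi_{kL}}$ satisfy $\rho(x_k,x_{k+1})\le3C_0\delta^k$. They converge to a point $\pi(\xi)$ that does not depend on their choice, and $\pi$ is continuous.

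For each vertex $v$, define $K_v$ as the image under $\pi$ of the rays through $v$. It is compact, and
$$\rho(x,y)\le6C_0\delta^k\qquad(v\in V_{kL},\ x\in P_v,\ y\in K_v).\tag{5.1}$$
Define neighbours and $\mathcal B_m(v)$ using these sets. The inclusion (3.3) still holds.

**Lemma 7.** There is a constant $C_2$, independent of $M$, with the following property. Suppose that each piece has at most $m_0$ moved Hall children, and that for some $\eta>0$
$$C_2\big(\delta\log(1/\delta)+m_0/M\big)\le\delta^\eta.\tag{5.2}$$
Then there is a strongly balanced, admissible, $\eta$-thin decomposition whose cells have supports $K_v$. Its constants may depend on $M$.

*Proof.* Let $u\in V_{kL}$ and $w\in\mathcal B_{(k+1)L}(u)$. Let $w'\sim w$ be a vertex not descending from $u$. By (5.1), $P_w\cup P_{w'}\subset B(x,D\delta^{k+1})$ for every $x\in P_w$. If neither piece is moved, this ball meets two different pieces of $\mathcal P_k$. So either $P_w\subset Z_k$, or the piece of $w$ or of one of its neighbours is moved.

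All these pieces lie within distance $\lesssim\delta^k$ of $P_u$, in a region that meets boundedly many members of $\mathcal P_k$. By Lemma 6, the first alternative occurs for $\lesssim M\delta\log(1/\delta)$ vertices $w$. By (5.1) and volume comparison, the number of neighbours of a vertex of $V_{(k+1)L}$ is bounded independently of $M$. So the second alternative occurs for $\lesssim m_0$ vertices.

For a suitable $C_2$, condition (5.2) therefore gives $\#\mathcal B_{(k+1)L}(u)\le M\delta^\eta$. Iterating with (3.3),
$$\#\mathcal B_{jL}(u)\le\delta^{(\eta-d)(j-k)}\qquad(j\ge k).\tag{5.3}$$
For arbitrary generations $n\le m$, round $n$ up and $m$ down to multiples of $L$; the case $m-n<2L$ is trivial. This gives the $\eta$-thinness estimate with a constant depending on $M$. Likewise, (5.1) gives $\operatorname{diam}K_v\lesssim r_n$ for all $v\in V_n$.

Let $\nu$ be the uniform probability measure on rays. For continuous $\varphi$ and points $x_P\in P$, the sums $M^{-k}\sum_{P\in\mathcal P_k}\varphi(x_P)$ converge both to $\int\varphi\,d\mu$ and to $\int\varphi\circ\pi\,d\nu$. Hence $\pi_*\nu=\mu$, and $\mu(K_v)\ge p^{-n}$ for $v\in V_n$.

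For distinct $u,u'\in V_{kL}$, the set $K_u\cap K_{u'}$ is covered by the $K_w$ with $w\in\mathcal B_{jL}(u)$. Each of these has measure $\lesssim\delta^{jd}$. Letting $j\to\infty$ in (5.3) gives $\mu(K_u\cap K_{u'})=0$.

So the union $\mathcal N$ of all overlaps between distinct sets $K_v$ of the same generation is null, and $\mu(K_v)=p^{-n}$. Put $\Omega_{v_0}=X$ and $\Omega_v=K_v\setminus\mathcal N$ for $v\ne v_0$. Every point of $K_v$ lies in arbitrarily small sets $K_w\subset K_v$ of positive measure, so $K_v$ is the support of $\mu|_{\Omega_v}$. ∎

**Proof of Theorem B.** Use the Hall parents, so that $m_0=0$. Given $\eta<1$, condition (5.2) holds when $L$ is large. The last assertion follows from Theorem A on choosing $\eta\in(sq,1)$. ∎

### 5.3 Fractal interfaces: proof of Theorem C(b)

By Proposition 3 and the argument given for Theorem C(a), it suffices to construct a strongly balanced, admissible, $\kappa$-thick decomposition.

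Say that two distinct pieces of $\mathcal P_k$ *touch* if their closures meet. Each piece touches at most $J$ others, with $J$ independent of $M$. For $k\ge1$ it touches at least one, since $X$ is connected. Put $b=\lceil M\delta^\kappa\rceil$, so that $b/M\to0$ as $L\to\infty$.

**Step 1: modifying the Hall parents.** For each touching pair $\{P,P'\}$ in $\mathcal P_k$, perform the following operation $b$ times. Choose two unused touching Hall children $Q,Q'$ of $P$, and one unused Hall child $Q''$ of $P'$. Exchange the parents of $Q'$ and $Q''$, and mark all three pieces as used.

These choices are possible when $L$ is large. At most $2Jb$ Hall children of any piece are ever used, so $Q''$ exists. To find $Q$, exclude the Hall children of $P$ that are contained in $Z_k$, are used, or touch a used Hall child of $P$. This excludes at most
$$CM\delta\log(1/\delta)+2Jb(J+1)<M$$
pieces. Let $Q$ be a remaining Hall child, and let $Q'$ be any piece touching it. For $x\in Q\setminus Z_k$, the ball $B(x,D\delta^{k+1})$ contains $Q\cup Q'$ and meets only one member of $\mathcal P_k$, which must be $P$. So $Q'$ is a Hall child of $P$, and it is unused.

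We obtain a parent rule with $m_0\le2Jb$. For large $L$ the left side of (5.2) is less than $1$, so Lemma 7 applies with some $\eta>0$. By construction, each touching pair $\{P,P'\}$ has $b$ pairwise disjoint touching pairs below it, each consisting of a child of $P$ and a child of $P'$.

**Step 2: the interfaces are large.** From now on constants may depend on $M$. Let $P_u,P_{u'}\in\mathcal P_k$ touch. Iterating Step 1 gives a $b$-ary tree of touching pairs, in which the $b^j$ pairs at depth $j$ are pairwise disjoint. Each branch determines two rays, through $u$ and through $u'$, with a common endpoint.

Push the uniform measure on branches forward to a probability measure $\lambda$ on $K_u\cap K_{u'}$. A ball of radius $\delta^{k+j}$ meets boundedly many $K_w$ with $w\in V_{(k+j)L}$. Its $\lambda$-measure is therefore $\lesssim b^{-j}\le\delta^{j(d-\kappa)}$. Thus $\lambda(B(x,R))\lesssim(R/\delta^k)^{d-\kappa}$ for all $R>0$, which gives
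$$\mathcal H_\infty^{d-\kappa}(K_u\cap K_{u'})\gtrsim\delta^{k(d-\kappa)}.\tag{5.4}$$

**Step 3: chains.** Let $v\sim v'$ in $V_n$, with $n$ large. Put $k=\lceil n/L\rceil$, and choose descendants $u,u'\in V_{kL}$ of $v,v'$. By (5.1) and (L), the set $P_u\cup P_{u'}$ lies in a connected set $G$ of diameter $\lesssim\delta^k$.

Boundedly many pieces of $\mathcal P_k$ meet $G$, and they form a connected graph under touching. So $P_u$ and $P_{u'}$ are joined by a chain of touching pieces of bounded length. Replace its vertices by their ancestors in $V_n$ and delete consecutive repetitions. By (5.4), every step of the resulting chain satisfies (4.1). Hence the decomposition is $\kappa$-thick. ∎

**Remark 8.** These decompositions are $\eta$-thin for some $\eta>0$ but, by (5.4), for no $\eta>\kappa$. They therefore violate (1.3), yet satisfy condition 1 of Theorem A for all small $s$. They fail that condition when $sq\ge\kappa$. Since $\kappa$ is arbitrary, strong balance and the diameter bound alone do not imply condition 1 for any $s>0$.
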